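\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[UKenglish]{babel}

\newcommand{\StS}{\mathcal{SS}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Dentable maps without uniform continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

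\begin{abstract}
Garc\'ia-Lirola and Raja proved that the uniformly continuous dentable maps on a closed convex set form a vector space, and that each of them has a dense $\mathcal G_\delta$ set of strongly slicing functionals. We determine what remains of both theorems without uniform continuity. The first extends to a class of maps, not necessarily continuous, which consists exactly of those whose sum with every dentable map is dentable. For a continuous map, continuous summands already suffice to test this. We deduce that the continuous dentable functions form a vector space if and only if their domain has the Radon--Nikod\'ym property. We also characterise the maps for which the second theorem holds, the continuous maps for which its exceptional set is $\sigma$-porous, and the continuous maps which turn bounded martingales into almost surely Cauchy sequences.
\end{abstract}

\maketitle

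\section{Introduction}

A \emph{slice} of a nonempty bounded subset $A$ of a Banach space $X$ is a nonempty intersection of $A$ with an open half-space, that is, a set
\[ S(A,x^*,t)=\{x\in A: x^*(x)>\sup\nolimits_A x^*-t\},\qquad x^*\in X^*,\ t>0. \]
A closed convex set $C\subset X$ has the Radon--Nikod\'ym property (RNP) when all its nonempty bounded subsets have slices of arbitrarily small diameter; see \cite{BL,Bo}. Garc\'ia-Lirola and Raja \cite{GR} carried this notion over to maps. They call a map $f$ from $C$ to a metric space $M$ \emph{dentable} if every nonempty bounded $A\subset C$ has slices $S$ on which the oscillation $\diam f(S)$ is arbitrarily small. They write $\mathcal D_U(C,M)$ for the dentable maps that are uniformly continuous on bounded sets.

Their structure theorem \cite[Theorem 1.2]{GR} says that $\mathcal D_U(C,M)$ inherits the linear structure of $M$ and, for bounded $C$, also its completeness and its algebra or lattice structure. It rests on \cite[Theorem 2.7]{GR}: for $f\in\mathcal D_U(C,M)$, the set of \emph{strongly slicing} functionals
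\[ \StS(f,A)=\{x^*\in X^*: \lim_{t\to0^+}\diam f(S(A,x^*,t))=0\} \]
is a dense $\mathcal G_\delta$. The authors point out that their methods need uniform continuity. Their results on delta-convex approximation were later refined by Grelier and Raja \cite[Theorem 5.7]{GrR}, under the same assumption, and we know of no work that removes it from the two theorems above. Our aim is to find the exact substitute in each case. For the structure theorem it is the following one.

\begin{definition}
A map $f\colon C\to M$ is \emph{densely dentable} if, for every nonempty bounded $A\subset C$ and every $\eps>0$, each slice of $A$ contains a slice $S$ of $A$ with $\diam f(S)<\eps$. We write $\mathcal D_d(C,M)$ for the set of such maps.
\end{definition}

This class contains $\mathcal D_U(C,M)$. For $M=\R$ it also contains every lower semicontinuous convex function that is bounded on bounded sets.

\begin{theorem}\label{th:structure}
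Let $C\subset X$ be closed and convex and let $Y\neq\{0\}$ be a normed space. Then $\mathcal D_d(C,Y)$ is a vector space. Moreover:
\begin{enumerate}[(a)]
\item if $M$ is a complete metric space, a Banach space, a Banach algebra or a Banach lattice, then so is the set of bounded maps in $\mathcal D_d(C,M)$, with the uniform metric;
\item a map $f\colon C\to Y$ is densely dentable if and only if $f+g$ is dentable for every dentable $g\colon C\to Y$;
\item a continuous map $f\colon C\to Y$ is densely dentable if and only if $f+g$ is dentable for every bounded continuous dentable $g\colon C\to Y$.
\end{enumerate}
\end{theorem}

The stability assertions follow quickly from the definition. The substance of the theorem lies in (b) and especially (c). By Zorn's lemma, they say that $\mathcal D_d(C,Y)$ is the intersection of all maximal vector spaces of dentable maps, and that the same is true among continuous maps. Part (c) also lets us decide on which domains ``uniformly continuous'' can simply be replaced by ``continuous''.

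\begin{theorem}\label{th:rnp}
For a closed convex set $C\subset X$ the following are equivalent:
\begin{enumerate}[(i)]
\item $C$ has the RNP;
\item $\StS(f,A)$ is dense in $X^*$ for every continuous dentable $f\colon C\to\R$ and every nonempty bounded $A\subset C$;
\item the continuous dentable real functions on $C$ form a vector space;
\item the sum of any two locally Lipschitz dentable functions from $C$ to $[0,1]$ is dentable.
\end{enumerate}
\end{theorem}

In particular, the dentable functions need not form a vector space, contrary to a passing remark in the introduction of \cite{GR}. The conclusion drawn there about differences of convex functions is nevertheless correct, by Proposition~\ref{prop:convex}.

To describe the maps with many strongly slicing functionals we look at the oscillation near a slice. By a \emph{cone} we shall mean a set $\Gamma=\{x\in X: x^*(x)+\lambda\norm{x}\le0\}$ with $x^*\in X^*$ and $\lambda>0$.

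\begin{definition}
A map $f\colon C\to M$ is \emph{stably dentable} if for every nonempty bounded convex $D\subset C$ and every $\eps>0$ there are a slice $S$ of $D$ and $\eta>0$ such that
\[ \diam f\bigl(C\cap(S+\eta B_X)\bigr)<\eps. \]
It is \emph{conically dentable} if for all such $D$ and $\eps$ and every cone $\Gamma$ there are a slice $S$ of $D$ and $\eta>0$ such that
\[ \diam f\bigl(C\cap\overline{D+\Gamma}\cap(S+\eta B_X)\bigr)<\eps. \]
\end{definition}

Every map in $\mathcal D_U(C,M)$ is clearly stably dentable, hence conically dentable. So the next result contains \cite[Theorem 2.7]{GR}, which is not used in its proof. The notions of porosity are recalled in Section~\ref{sec:ss}.

\begin{theorem}\label{th:ss}
Let $f\colon C\to M$ be a map.
\begin{enumerate}[(a)]
\item $\StS(f,A)$ is a dense $\mathcal G_\delta$ subset of $X^*$ for every nonempty bounded $A\subset C$ if and only if $f$ is conically dentable.
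\item If $f$ is stably dentable, then $X^*\setminus\StS(f,A)$ is $\sigma$-porous for every nonempty bounded $A\subset C$.
\item If $f$ is continuous and not stably dentable, then there is a nonempty countable bounded $A\subset C$ such that $X^*\setminus\StS(f,A)$ is not even $\sigma$-upper porous.
\end{enumerate}
\end{theorem}

Porosity has replaced category in several related settings: see Preiss and Zaj\'i\v cek \cite{PZ} for convex functions, Deville and Revalski \cite{DR} for smooth variational principles, and Bachir \cite{Ba} for linear perturbations under a uniform separation property. The point of (b) and (c) is that they give a necessary and sufficient condition on a continuous map.

Section~\ref{sec:prop} collects the elementary properties of densely dentable maps. Section~\ref{sec:sums} contains the main construction and completes the proofs of Theorems~\ref{th:structure} and~\ref{th:rnp}. In Section~\ref{sec:mart} we show that a continuous map is almost surely Cauchy along bounded martingales exactly when its Cartesian product with every dentable map is dentable. Theorem~\ref{th:ss} is proved in Section~\ref{sec:ss}. Everywhere $X\ne\{0\}$ is a real Banach space, $C\subset X$ is nonempty, closed and convex, and $d$ is the metric of $M$. We count $X$ among the open half-spaces. A nonempty bounded set is \emph{nondentable} if the diameters of its slices have a positive lower bound.

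\section{Properties of the densely dentable maps}\label{sec:prop}

If $A$ is bounded and $y^*$ is close enough to $x^*$, then
\begin{equation}\label{eq:near}
S(A,y^*,t/2)\subset S(A,x^*,t).
\end{equation}
Hence $f$ is densely dentable as soon as all the sets $\StS(f,A)$ are dense. In particular $\mathcal D_U(C,M)\subset\mathcal D_d(C,M)$, by \cite[Theorem 2.7]{GR} or by Theorem~\ref{th:ss}.

\begin{proposition}\label{prop:stab}
Let $f\in\mathcal D_d(C,M)$ and let $N$ be a metric space.
\begin{enumerate}[(a)]
\item If $g\colon C\to N$ is dentable (resp.\ densely dentable), then so is the map $(f,g)\colon C\to M\times N$.
\item If $\Phi\colon M\to N$ takes Cauchy sequences to Cauchy sequences, then $\Phi\circ f$ is densely dentable.
\item $\mathcal D_d(C,M)$ is closed under uniform limits.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), choose first a slice on which $g$ has small oscillation and then, inside it, one on which $f$ has small oscillation. For (b), any given slice contains slices $S_1\supset S_2\supset\cdots$ with $\diam f(S_n)\to0$. If $u_n,v_n\in S_n$, then $f(u_1),f(v_1),f(u_2),f(v_2),\dots$ is a Cauchy sequence, and so is its image under $\Phi$. Hence $\diam\Phi(f(S_n))\to0$. Part (c) follows from the triangle inequality.
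\end{proof}

The linear case of the next result is a form of Bourgain's observation recorded in \cite[Corollary 1.4]{GR}.

\begin{proposition}\label{prop:convex}
Every lower semicontinuous convex function $f\colon C\to\R$ which is bounded on bounded sets is densely dentable.
\end{proposition}

\begin{proof}
Fix a slice $S(A,x^*,t)$ and $\eps>0$. Suppose first that $f\in X^*$ and put $L=(x^*,f)\colon X\to\R^2$. The compact set $\cconv\, L(A)$ has an extreme point whose first coordinate is $\sup_Ax^*$. The slices containing that point form a base of its neighbourhoods, and each of them meets $L(A)$. The preimage in $A$ of a small one is the required slice.

In general, take $\lambda>0$ with $\lambda t>\diam f(A)+\eps$ and put $h=f+\lambda x^*$. The closed convex set $\{x\in C:h(x)\le\sup_Ah-\eps\}$ does not contain $A$, so it misses some slice $S$ of $A$. Then $\diam h(S)\le\eps$. For $x\in S$ and $y\in A$ we have $\lambda x^*(y-x)<\diam f(A)+\eps$, whence $S\subset S(A,x^*,t)$. By the first case, $S$ contains a slice on which $\lambda x^*$ has oscillation less than $\eps$. There $f$ has oscillation less than $2\eps$.
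\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}, except the ``if'' part of (c)]
The linear, algebra and lattice operations preserve Cauchy sequences. So Proposition~\ref{prop:stab} gives the first assertion, part (a), and the ``only if'' parts of (b) and (c).

Suppose that $f+g$ is dentable for every dentable $g$, and fix $e\in Y$ with $\norm e=1$. For every open half-space $H$ the maps $\pm\chi_He$ are dentable, and hence so are $f\pm\chi_He$.

We first show that $f$ is continuous on every segment. Given $u\neq w$ in $C$, choose $H$ with $[u,w]\cap H=[u,w)$. One of the two maps $f\pm\chi_He$, restricted to $[u,w]$, is discontinuous at $w$. The slices of $[u,w]$ on which this map has small enough oscillation therefore miss $w$, so they are relative neighbourhoods of $u$. Thus $f|_{[u,w]}$ is continuous at $u$. As $u$ and $w$ are arbitrary, our claim follows.

It is enough to check dense dentability on convex sets, since a half-space that meets $\conv A$ meets $A$. Let $A\subset C$ be bounded and convex, let $H=\{x^*>c\}$ meet $A$, and let $0<\eps<1$. Choose a slice $T=A\cap\{x^*\ge c\}\cap H'$ of $A\cap\{x^*\ge c\}$ on which $f+\chi_He$ has oscillation less than $\eps$. If $T$ contained a point $u$ with $x^*(u)=c$, it would contain a short segment from $u$ into $H$, on which the oscillation is at least $1$. So the convex set $A\cap H'$ misses $\{x^*=c\}$. It follows that $A\cap H'=T\subset H$. This is a slice of $A$ with $\diam f(T)<\eps$.
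\end{proof}

We shall need the following fact, which goes back to Huff and Morris \cite{HM}.

\begin{lemma}\label{lem:hm}
If $D$ is nondentable, there is $\delta>0$ such that, for every finite-dimensional subspace $F\subset X$, each slice of $D$ contains a point $x$ with $\dist(x,F)>\delta$.
\end{lemma}

\begin{proof}
Let all slices of $D$ have diameter greater than $10\delta$. A slice on which $\dist(\cdot,F)\le\delta$ is covered by finitely many balls of radius $2\delta$, with centres $z_i$ say. Choose functionals of norm one that norm the vectors $z_i-z_j$. By Proposition~\ref{prop:convex}, there is a smaller slice on which each of them has oscillation less than $2\delta$. If this slice meets the balls around $z_i$ and $z_j$, then $\norm{z_i-z_j}\le6\delta$. So its diameter is at most $10\delta$, a contradiction.
\end{proof}

The next example shows that the category argument of \cite{GR} cannot give Theorem~\ref{th:structure}, even for continuous convex functions.

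\begin{example}
Let $(e_n)_{n\ge0}$ be the usual basis of $c_0$ and let $f(x)=\sup_{n\ge1}|x_n|^n$ on $B_{c_0}$. This function is bounded, convex and locally Lipschitz, hence densely dentable. Put
\begin{align*}
D&=\{x\in c_0: x_0=0,\ |x_n|\le1-n^{-1/2}\text{ for all }n\ge1\},\\
A&=D\cup\{x+e_n+n^{-1/2}e_0: n\ge1,\ x\in D,\ x_n=0\}.
\end{align*}
Then $f\le\exp(-1)$ on $D$ and $f=1$ on $A\setminus D$. If $\norm{x^*+e_0^*}<1$, then $x^*(e_0+e_n)<0$ for $n\ge1$, so $\sup_Ax^*=\sup_Dx^*$. Each slice $S(A,x^*,t)$ therefore contains a finitely supported $x\in D$, and also $x+e_n+n^{-1/2}e_0$ for large $n$. Thus $\StS(f,A)$ misses an open ball.
\end{example}

\section{Sums of continuous dentable maps}\label{sec:sums}

The test functions $\chi_H$ used above are discontinuous. We shall replace the jump across a hyperplane by a locally finite family of small bumps that approach it. For this we need a nondentable hyperplane section, which a martingale will provide.

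By a \emph{martingale in $C$} we mean a uniformly bounded martingale $(\xi_n,\mathcal F_n)_{n\ge0}$ of strongly measurable $C$-valued functions. Its \emph{hull} $K$ is the closed convex hull of the essential ranges of the $\xi_n$. If $L\colon X\to\R^m$ is a bounded operator, then $L_\infty=\lim_nL\xi_n$ exists almost surely and $L\xi_n=\E(L_\infty|\mathcal F_n)$. Consequently:
\begin{enumerate}
\item[(M1)] $L(K)$ lies in the closed convex hull of the values of $L_\infty$;
\item[(M2)] each slice of $K$ contains a tail of $(\xi_n(\omega))$ for all $\omega$ in a set of positive measure.
\end{enumerate}

We build martingales by the standard correction procedure of \cite{KR} and \cite[Lemma 5.10]{BL}. Let $\mathcal F_n$ be generated by successively finer finite partitions of $[0,1)$ into half-open intervals. Let $y_n$ be uniformly bounded, $C$-valued and $\mathcal F_n$-measurable, with
\[ \norm{\E(y_{n+1}|\mathcal F_n)-y_n}_\infty\le\rho_n,\qquad \rho_{n+1}\le\rho_n/2. \]
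Then $\norm{\E(y_{k+1}-y_k|\mathcal F_n)}_\infty\le\rho_k$ for $k\ge n$. So we obtain a martingale in $C$ with
\begin{equation}\label{eq:corr}
\xi_n=\lim_k\E(y_k|\mathcal F_n),\qquad\norm{\xi_n-y_n}_\infty\le2\rho_n.
\end{equation}

\begin{lemma}\label{lem:mart}
Let $f\colon C\to M$ be continuous and not densely dentable. Then there are a martingale $(\xi_n)$ in $C$, consisting of step functions on $[0,1)$, a set $G$ of positive measure, $x^*\in X^*$, $c\in\R$ and $\eps>0$ such that:
\begin{enumerate}[(a)]
\item $\xi_0$ is constant and $x^*(\xi_0)>c$;
\item outside $G$, $x^*(\xi_n(\omega))\le c$ for all large $n$;
\item on $G$, $d(f(\xi_{n+1}),f(\xi_n))\ge\eps$ for even $n$, and $\norm{\xi_{n+1}-\xi_n}\ge\eps$ for odd $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are a bounded set $A\subset C$ and a slice $S_0$ of $A$ such that the oscillations of $f$ on the slices of $A$ inside $S_0$ have a positive lower bound. Suppose that every slice inside $S_0$ contained slices of arbitrarily small diameter. Then a decreasing sequence of them would shrink to a point of $C$, and $f$ would be discontinuous there. So there are a slice $S=A\cap\{x^*>c\}\subset S_0$ and $\eps>0$ such that $\diam f(T)>6\eps$ and $\diam T>6\eps$ for every slice $T$ of $A$ inside $S$. For $y\in S$, each of the sets
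\begin{align*}
J_0(y)&=(A\setminus S)\cup\{z\in A:d(f(z),f(y))>3\eps\},\\
J_1(y)&=(A\setminus S)\cup\{z\in A:\norm{z-y}>3\eps\}
\end{align*}
meets every slice of $A$. By the Hahn--Banach theorem, $y\in\cconv\, J_i(y)$ for $i=0,1$.

Start with a constant $y_0\in S$. Given the step function $y_n$, choose $0<\rho_n\le\eps/2$ so that $d(f(x),f(y))\le\eps$ whenever $y$ is a value of $y_n$, $x\in C$ and $\norm{x-y}\le2\rho_n$. We also require $2\rho_0\norm{x^*}<x^*(y_0)-c$, and $\rho_n\le\rho_{n-1}/2$ for $n\ge1$. On an interval of the $n$th partition where $y_n\notin S$, put $y_{n+1}=y_n$. On an interval where $y_n=y\in S$, let $y_{n+1}$ be a step function with values in $J_i(y)$, $i\equiv n\pmod2$, whose mean is within $\rho_n$ of $y$.

Define $\xi_n$ by \eqref{eq:corr} and let $G=\{\omega:y_n(\omega)\in S\text{ for all }n\}$. Then (a) and (c) follow from the choice of $\rho_n$. Outside $G$ we eventually have $\xi_n=y_n\in A\setminus S$, which gives (b). Finally, (a), (b) and (M2) show that $G$ has positive measure.
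\end{proof}

Let $K$ be bounded and convex, let $\inf_Kx^*<a<\sup_Kx^*$, and put $D=K\cap\{x^*=a\}$. Fix a point of $K$ on each side of the hyperplane. By moving towards one of them, we find a constant $\Lambda$ such that
\begin{equation}\label{eq:section}
\dist(w,D)\le\Lambda|x^*(w)-a|\qquad(w\in K).
\end{equation}

\begin{proposition}\label{prop:section}
Let $f\colon C\to M$ be continuous and not densely dentable. Then there are a separable bounded closed convex set $K\subset C$, a functional $x^*$ of norm one, $a\in(\inf_Kx^*,\sup_Kx^*)$ and $\eps>0$ such that:
\begin{enumerate}[(a)]
\item $\diam f(T)\ge\eps$ for every slice $T$ of $K$ contained in $\{x^*>a\}$;
\item the section $D=K\cap\{x^*=a\}$ is nondentable.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K$ be the hull of the martingale given by Lemma~\ref{lem:mart}. If $G=[0,1)$, replace $x^*$ by any functional that is not constant on $K$, and $c$ by $\inf_Kx^*$. In all cases, parts (b) and (c) of the lemma hold and $\inf_Kx^*\le c<m:=\sup_Kx^*$. After rescaling, $\norm{x^*}=1$. Fix $a\in(c,m)$.

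By (M2), a slice of $K$ inside $\{x^*>a\}$ contains a tail of some path $(\xi_n(\omega))$. Necessarily $\omega\in G$, and (a) follows.

For (b), let $H=\{y^*>\gamma\}$ contain a point $z\in D$. Put $L=(x^*,y^*)$ and let $0<\eta<(a-c)/2$. By (M1) and Carath\'eodory's theorem, there are $\omega_1,\omega_2,\omega_3$ and convex coefficients $\lambda_1,\lambda_2,\lambda_3$ with
\[ \Bigl\lVert\sum_{i=1}^3\lambda_iL_\infty(\omega_i)-Lz\Bigr\rVert_\infty<\eta. \]
The first coordinate of $L_\infty$ is at most $m$, and it is at most $c$ outside $G$. Hence $(m-c)\sum_{\omega_i\in G}\lambda_i>(a-c)/2$. So we may assume that $\omega_1\in G$ and
\[ \lambda_1\ge\theta:=\frac{a-c}{6(m-c)}. \]
For a large odd $n$ consider the following two points of $K$:
\[ w=\sum_{i=1}^3\lambda_i\xi_n(\omega_i),\qquad w'=w+\lambda_1\bigl(\xi_{n+1}(\omega_1)-\xi_n(\omega_1)\bigr). \]
Then $\norm{w-w'}\ge\theta\eps$, and both $Lw$ and $Lw'$ are within $\eta$ of $Lz$. By \eqref{eq:section}, $w$ and $w'$ are within $(\Lambda+1)\eta$ of points of $D$, and those points lie in $H$ if $\eta$ is small. Letting $\eta\to0$ we get $\diam(D\cap H)\ge\theta\eps$.
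\end{proof}

The idea of making a function oscillate along a separated family of points is taken from \cite{Ce} and \cite[Proposition 3.1]{GR}, where it produces nondentable functions. Here the points are lifted off a hyperplane, so that the function stays dentable.

\begin{lemma}\label{lem:bumps}
Let $\norm{x^*}=1$, let $D\subset C\cap\{x^*=a\}$ be separable and nondentable, and let $v\in C$ satisfy $x^*(v)>a$. Let $f\colon C\to Y$ be continuous and let $e\in Y$ have norm one. Then there is a locally Lipschitz dentable function $g\colon X\to[0,1]$ such that:
\begin{enumerate}[(a)]
\item for every $b>a$, $g$ agrees on $\{x^*>b\}$ with a densely dentable function;
\item $f+ge$ has oscillation at least $1/2$ on $H\cap\conv(D\cup\{v\})$ for every open half-space $H$ that meets $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(z_k)$ be a sequence in $D$ all of whose tails are dense in $D$, and take $\delta$ from Lemma~\ref{lem:hm}. For every finite-dimensional subspace $F$ we have $D\subset\cconv\{x\in D:\dist(x,F)>\delta\}$. So we can choose inductively finite sets $Q_k\subset D$ with
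\[ \dist(z_k,\conv Q_k)<1/k,\qquad\dist(Q_k,Q_j)>\delta\quad(j<k). \]
Choose $0<\tau_k<1/k$ so small that the points $t_q=q+\tau_k(v-q)$, $q\in Q_k$, satisfy $\norm{f(t_q)-f(q)}<1/2$. Put $r_k=\tau_k(x^*(v)-a)$, so that $x^*(t_q)=a+r_k$, and define
\[ g_k(x)=\max_{q\in Q_k}\bigl(1-\norm{x-t_q}/r_k\bigr)^+,\qquad g=\sup_kg_k. \]
Each $g_k$ is Lipschitz, and it is densely dentable by Propositions~\ref{prop:stab} and~\ref{prop:convex}. Its support lies within distance $O(1/k)$ of $Q_k$. So the supports form a locally finite family and $g$ is locally Lipschitz.

The function $g_k$ vanishes outside $\{a<x^*<a+2r_k\}$. This gives (a), and shows that $g=0$ on $\{x^*\le a\}$. A nonempty bounded set either lies in $\{x^*\le a\}$ or has a slice contained in some $\{x^*>b\}$ with $b>a$. In both cases it has slices on which $g$ has arbitrarily small oscillation. Thus $g$ is dentable.

Finally, let $H=\{y^*>\gamma\}$ meet $D$ and take $\gamma<\gamma'<\sup_Dy^*$. For infinitely many $k$ the half-space $\{y^*>\gamma'\}$ meets $\conv Q_k$, so it contains some $q\in Q_k$. If $k$ is large, both $q$ and $t_q$ lie in $H$. Since $g(q)=0$ and $g(t_q)=1$, we obtain (b).
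\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:structure}]
Let $f\colon C\to Y$ be continuous and not densely dentable. Take $K,x^*,a,\eps,D$ from Proposition~\ref{prop:section}, a point $v\in K$ with $x^*(v)>a$, a unit vector $e\in Y$, and $g$ from Lemma~\ref{lem:bumps}. The map $ge$ is bounded, continuous and dentable. We claim that $f+ge$ has oscillation at least $\min\{1,\eps\}/2$ on every slice $A\cap H$ of $A=K\cap\{x^*\ge a\}$.

If $H$ meets $D$, this is Lemma~\ref{lem:bumps}(b). Otherwise, by convexity, $A\cap H=K\cap H\subset\{x^*>a\}$. Translating $H$ slightly, we get a slice $T\subset A\cap H$ of $K$ at positive distance from $D$. By \eqref{eq:section}, $T\subset\{x^*>b\}$ for some $b>a$. By Lemma~\ref{lem:bumps}(a), $T$ contains a slice $T'$ of $K$ with $\diam g(T')<\eps/2$. As $\diam f(T')\ge\eps$, the claim follows. So $f+ge$ is not dentable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rnp}]
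If $C$ has the RNP, the identity map of $C$ belongs to $\mathcal D_U(C,X)$, so its strongly slicing functionals on $A$ are dense. The slices given by such a functional shrink to a point of $C$, so it is strongly slicing for every continuous map. Thus (i) implies (ii). By \eqref{eq:near} and Theorem~\ref{th:structure}, (ii) implies (iii), and (iii) clearly implies (iv).

Suppose that $C$ fails the RNP. Apply Proposition~\ref{prop:section} to the identity to get $K,x^*,a,D$, and choose $v\in K$ with $x^*(v)>a$. Let $g$ be given by Lemma~\ref{lem:bumps} for $Y=\R$, $f=0$ and $e=1$. Put $A=\conv(D\cup\{v\})$. A slice of $A$ contained in $A\cap\{x^*<x^*(v)\}$ misses $v$. So it meets $D$, and $g$ has oscillation at least $1/2$ on it. Hence $g|_C$ is dentable but not densely dentable. The preceding proof, applied to $g|_C$, gives a locally Lipschitz dentable function $g'\colon C\to[0,1]$ such that $g+g'$ is not dentable on $C$. So (iv) fails.
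\end{proof}

\section{Relation with martingale convergence}\label{sec:mart}

The RNP is equivalent to the almost sure convergence of bounded martingales; see \cite{Ch} and \cite{Bo}. For maps, this convergence turns out to describe stability under Cartesian products. Given a sequence $(u_n)$ in a metric space, we write $\osc(u_n)=\lim_n\diam\{u_k:k\ge n\}$.

\begin{theorem}\label{th:mart}
For a continuous map $f\colon C\to M$ the following are equivalent:
\begin{enumerate}[(i)]
\item $(f(\xi_n))$ is almost surely a Cauchy sequence, for every martingale $(\xi_n)$ in $C$;
\item $(x,y)\mapsto(f(x),g(y))$ is dentable on $C\times C'$ for every dentable map $g$ on a closed convex subset $C'$ of a Banach space;
\item the same holds for all bounded continuous dentable real functions $g$;
\item the map $\tilde f(x,s)=f(x)$ is densely dentable on $C\times\R$.
\end{enumerate}
These conditions imply that $f$ is densely dentable.
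\end{theorem}

\begin{proof}
By Lemma~\ref{lem:mart}, a continuous map satisfying (i) is densely dentable. Note also that dentability is preserved under composition on the right with a bounded linear operator, because preimages of slices are slices.

(i)$\Rightarrow$(ii). The map $(x,y)\mapsto f(x)$ also satisfies (i), so it is densely dentable. The map $(x,y)\mapsto g(y)$ is dentable, and Proposition~\ref{prop:stab}(a) applies. The implication (ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(iv). Embed $M$ isometrically in a nonzero Banach space. If (iv) fails, the proof of Theorem~\ref{th:structure}(c) gives a bounded continuous dentable real function $g$ on $C'=C\times\R$ such that $\tilde f+ge$ is not dentable. Then $(\tilde f,g)$ is not dentable either. But it is the composition of the map in (iii) with the operator $(x,s)\mapsto(x,(x,s))$.

(iv)$\Rightarrow$(i). Suppose that $G=\{\osc(f(\xi_n))>\eps\}$ has positive probability for some $\eps>0$. Put $s_n=\E(\chi_G|\mathcal F_n)$, so that $s_n\to\chi_G$ almost surely. Let $K$ be the hull of the martingale $(\xi_n,s_n)$ in $C\times\R$. Then $K\cap\{s>1/2\}$ is a slice of $K$. By (M2), every slice inside it contains a tail of the path of some $\omega\in G$. So $\tilde f$ has oscillation greater than $\eps$ on every such slice.
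\end{proof}

Since $\tilde f\in\mathcal D_U(C\times\R,M)$ whenever $f\in\mathcal D_U(C,M)$, we obtain the following.

\begin{corollary}
A map $f\colon C\to M$ that is uniformly continuous on bounded sets is dentable if and only if $(f(\xi_n))$ is almost surely Cauchy for every martingale in $C$.
\end{corollary}

\section{Size of the set of strongly slicing functionals}\label{sec:ss}

A set $E\subset X^*$ is \emph{porous} if there are $\lambda,r_0>0$ such that, for all $p\in E$ and $0<r\le r_0$, some $q$ satisfies $\norm{q-p}\le r$ and $\dist(q,E)\ge\lambda r$. It is \emph{upper porous} if $\limsup_{q\to p}\dist(q,E)/\norm{q-p}>0$ for every $p\in E$. Porous sets are upper porous, and these are nowhere dense. The prefix $\sigma$ refers to countable unions; see \cite{Za}.

Given $f$ and $A$, put
\[ N_\eps=\{p\in X^*:\diam f(S(A,p,t))>\eps\text{ for all }t>0\}. \]
These sets are closed by \eqref{eq:near}, and $X^*\setminus\StS(f,A)=\bigcup_nN_{1/n}$. The next lemma combines the monotonicity argument of \cite{PZ} with the use of approximately nested convex hulls in \cite{Bg}.

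\begin{lemma}\label{lem:limit}
Let $E\subset N_\eps$ be a nonempty set none of whose nonempty relatively open subsets is porous. Then there is a nonempty bounded closed convex $D\subset C$ such that $\sup_Dp=\sup_Ap$ for all $p\in E$, and
\[ \diam f\bigl(A\cap(S+\eta B_X)\bigr)>\eps \]
for every slice $S$ of $D$ and every $\eta>0$.
\end{lemma}

\begin{proof}
Let $\mathcal P_\eta$ be the set of pairs $(p,r)\in E\times(0,\infty)$ such that $\dist(q,E)<\eta r$ whenever $\norm{q-p}\le r$. By hypothesis, for each $\eta>0$ the first coordinates of these pairs are dense in $E$. The sets
\[ K_\eta=\bigcup_{(p,r)\in\mathcal P_\eta}S(A,p,\eta r) \]
increase with $\eta$, and by density $\sup_{K_\eta}p=\sup_Ap$ for all $p\in E$. Put $\kappa=2+\diam A$. We claim that
\begin{equation}\label{eq:claim}
\diam f\bigl(\{z\in K_\theta:u^*(z)>u^*(x)-\kappa\eta\}\bigr)>\eps
\end{equation}
for all $\eta,\theta>0$, $x\in K_\eta$ and $u^*\in B_{X^*}$. Indeed, let $x\in S(A,p,\eta r)$ with $(p,r)\in\mathcal P_\eta$. Choose $(p',r')\in\mathcal P_\theta$ with $\norm{p'-p-ru^*}<\eta r$. Every $z\in S(A,p',\min\{\theta r',\eta r\})$ lies in $K_\theta$ and satisfies $p'(z-x)>-\eta r$ and $p(x-z)>-\eta r$. Adding these inequalities gives $ru^*(z-x)>-\kappa\eta r$. Since $p'\in N_\eps$, the claim follows.

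By \eqref{eq:claim} and the Hahn--Banach theorem, the Hausdorff distance between $\cconv\, K_\theta$ and $\cconv\, K_\eta$ is at most $\kappa\eta$ for $\theta<\eta$. So these sets converge, as $\eta\to0$, to a nonempty bounded closed convex set $D\subset C$, which is within $\kappa\eta$ of $\cconv\, K_\eta$. In particular $\sup_Dp=\sup_Ap$ for $p\in E$.

Let $S=S(D,u^*,t)$ with $\norm{u^*}\le1$, and let $5\kappa\eta\le t$. Choose $x\in K_\eta$ with $u^*(x)>\sup_Du^*-2\kappa\eta$. The subset of $K_\eta$ appearing in \eqref{eq:claim} for $\theta=\eta$ is then contained in $A\cap(S+2\kappa\eta B_X)$. As $\eta$ can be arbitrarily small, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ss}(a)]
Suppose that all the sets $\StS(f,A)$ are dense. Let $D\subset C$ be nonempty, bounded and convex, and let $\Gamma$ be the cone given by $x^*$ and $\lambda$. Put $A=C\cap\overline{D+\Gamma}\cap(D+B_X)$ and take $p\in\StS(f,A)$ with $\norm{p-x^*}\le\lambda$. Then $p\le0$ on $\Gamma$, so $\sup_Ap=\sup_Dp$. If $0<\eta\le1$ and $\eta\norm p\le t$, it follows that
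\[ C\cap\overline{D+\Gamma}\cap\bigl(S(D,p,t)+\eta B_X\bigr)\subset S(A,p,2t). \]
Hence $f$ is conically dentable.

Conversely, suppose that some $\StS(f,A)$ is not dense. By Baire's theorem, some $N_\eps$ contains a closed ball $E=x^*+\lambda B_{X^*}$, and we may assume $0\notin E$. Take $D$ from Lemma~\ref{lem:limit} and consider the cone
\[ \Gamma=\{x:x^*(x)+\lambda\norm x\le0\}=\{x:p(x)\le0\text{ for all }p\in E\}. \]
Since $E$ is weak$^*$ compact and convex and misses $0$, the set $[0,\infty)E$ is weak$^*$ closed and convex. By the bipolar theorem, it contains every $y^*$ that is bounded above on $D+\Gamma$. Every such $y^*$ therefore satisfies $\sup_Ay^*=\sup_Dy^*$. So $A\subset\overline{D+\Gamma}$ by separation, and Lemma~\ref{lem:limit} shows that $f$ is not conically dentable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ss}(b)]
By Lemma~\ref{lem:limit}, every nonempty subset of $N_\eps$ has a nonempty relatively open porous subset. We conclude by a standard localisation argument. By transfinite induction, cover $N_\eps$ by open sets $U_\alpha$ such that each
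\[ P_\alpha=(N_\eps\cap U_\alpha)\setminus\bigcup_{\alpha'<\alpha}U_{\alpha'} \]
is porous, say with $\lambda=r_0=1/n_\alpha$. For $n\ge n_\alpha$ let $P_{\alpha,n}$ be the set of $p\in P_\alpha$ with $p+n^{-1}B_{X^*}\subset U_\alpha$. For fixed $n$ these sets are at mutual distance at least $1/n$. So their union is porous, with $\lambda=1/n$ and $r_0=1/(2n)$. These countably many unions cover $N_\eps$.
\end{proof}

For the converse we need a suitable test set.

\begin{lemma}\label{lem:test}
Let $f\colon C\to M$ be continuous and not stably dentable. Then there are a nondentable set $D$, a bounded sequence $(a_j)$ in $C$ with $\dist(a_j,D)\to0$, and $\eps>0$, such that every open half-space meeting $D$ contains two points $a_i,a_j$ with $d(f(a_i),f(a_j))>\eps$.
\end{lemma}

\begin{proof}
There are a bounded convex set $D_0\subset C$ and $\eps>0$ with $\diam f(C\cap(S+\eta B_X))>2\eps$ for all slices $S$ of $D_0$ and all $\eta>0$. Given $m\in M$ and $\eta>0$, consider the points of $D_0$ that lie within $\eta$ of some $x\in C$ with $d(f(x),m)>\eps$. Every slice of $D_0$ contains such a point, so their closed convex hull contains $D_0$. We can therefore construct inductively $\mathcal F_n$-measurable step functions $y_n$ and $x_n$, with values in $D_0$ and $C$ respectively, such that
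\[ \norm{x_n-y_n}\le2^{-n},\quad\norm{\E(y_{n+1}|\mathcal F_n)-y_n}\le2^{-n},\quad d(f(x_{n+1}),f(x_n))>\eps \]
everywhere on $[0,1)$. The martingale \eqref{eq:corr} satisfies $\norm{\xi_n-x_n}_\infty\to0$. Since $f$ is continuous, none of its paths converges. So $G=\{\osc(\xi_n)>\gamma\}$ has positive Lebesgue measure $\Pb(G)$ for some $\gamma>0$.

Let $R=\sup_n\norm{\xi_n}_\infty$. The limit $\nu(V)=\lim_n\int_V\xi_n\,d\Pb$ exists for $V\in\bigcup_n\mathcal F_n$ and hence, by approximation, for all $V$ in the generated $\sigma$-algebra. Moreover $\norm{\nu(V)}\le R\,\Pb(V)$. With $V$ ranging over that $\sigma$-algebra, put
\[ D=\cconv\{\nu(V)/\Pb(V):V\subset G,\ \Pb(V)>0\}. \]
On an atom $I$ of $\mathcal F_n$ with $\Pb(I\cap G)>0$, the value $\nu(I)/\Pb(I)$ of $\xi_n$ is within $2R\,\Pb(I\setminus G)/\Pb(I)$ of $\nu(I\cap G)/\Pb(I\cap G)$. Since $\E(\chi_G|\mathcal F_n)\to\chi_G$ almost everywhere, $\dist(\xi_n,D)\to0$ almost everywhere on $G$. Also, $x^*(\nu(V))=\int_V\lim_nx^*(\xi_n)\,d\Pb$. So if $\{x^*>c\}$ meets $D$, then
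\begin{equation}\label{eq:pos}
\Pb\bigl(G\cap\{\lim\nolimits_nx^*(\xi_n)>c\}\bigr)>0.
\end{equation}
These two facts show that every slice of $D$ has diameter at least $\gamma$.

Choose $n_1<n_2<\cdots$ so that $x_{n_k}$ and $x_{n_k+1}$ are both within $1/k$ of $D$ on all of $G$ except a set of measure at most $2^{-k}$. For $k=1,2,\dots$ in turn, list the finitely many values of these two functions that are within $1/k$ of $D$. This is the sequence $(a_j)$. By the Borel--Cantelli lemma, for almost every $\omega\in G$ both $x_{n_k}(\omega)$ and $x_{n_k+1}(\omega)$ are listed when $k$ is large. Together with \eqref{eq:pos}, this gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ss}(c)]
Take $D$, $(a_j)$ and $\eps$ from Lemma~\ref{lem:test}, and $\delta$ from Lemma~\ref{lem:hm}. Put $A=\{a_j:j\ge1\}$, $\eta_j=\dist(a_j,D)$ and $\sigma(p)=\sup_Dp$, and choose $R$ with $A\cup D\subset RB_X$. For a null sequence $\beta=(\beta_j)$ of nonnegative numbers define
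\[ \Delta_\beta(p)=\sup_j\bigl(p(a_j)+\beta_j-\sigma(p)\bigr)^+,\qquad E_\beta=\{p\in X^*:\Delta_\beta(p)=0\}. \]
The function $\Delta_\beta$ is Lipschitz, so $E_\beta$ is closed. If $p\in E_\beta$, then $S(A,p,t)$ contains $A\cap\{p>\sigma(p)-t\}$. Hence $E_\beta\subset N_\eps$.

\emph{Step 1: $\dist(p,E_\beta)\le4\Delta_\beta(p)/\delta$ for every $p\in X^*$. In particular $E_\beta\ne\emptyset$.}
Suppose that $\Delta_\beta(p)\le\gamma$ with $\gamma>0$, and put $s=2\gamma/\delta$. Choose $n$ with $(\norm p+s)\eta_j+\beta_j\le\gamma/2$ for $j>n$. By Lemma~\ref{lem:hm}, there are $y\in S(D,p,\gamma)$ and $w^*\in B_{X^*}$ such that $w^*(y)>\delta$ and $w^*(a_j)=0$ for $j\le n$. The functional $q=p+sw^*$ satisfies $\sigma(q)\ge q(y)>\sigma(p)+\gamma$. So the terms of $\Delta_\beta(q)$ with $j\le n$ vanish. The other terms are at most $\norm q\eta_j+\beta_j\le\gamma/2$. Thus $\norm{q-p}\le2\gamma/\delta$ and $\Delta_\beta(q)\le\gamma/2$. Iterating, we get a sequence that converges to a point of $E_\beta$ within $4\gamma/\delta$ of $p$.

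\emph{Step 2: let $\tau>0$ and $\beta'_j=\beta_j+\tau\sqrt{\beta_j+\eta_j}$. If $p\in E_{\beta'}$, then $\dist(q,E_\beta)=O(\norm{q-p}^2)$ as $q\to p$.}
Let $r=\norm{q-p}\le1$. For every $j$,
\[ q(a_j)+\beta_j-\sigma(q)\le\min\Bigl\{2Rr-\tau\sqrt{\beta_j+\eta_j},\ (\norm p+1)(\beta_j+\eta_j)\Bigr\}. \]
Hence $\Delta_\beta(q)\le(\norm p+1)(2Rr/\tau)^2$, and Step 1 applies.

\emph{Step 3: $N_\eps$ is not $\sigma$-upper porous.}
We follow the scheme of Foran's lemma (see \cite{Za}). Let $P$ be upper porous and let $U$ be an open set meeting $E_\beta$. We claim that there are a null sequence $\beta'\ge\beta$ and an arbitrarily small open ball $U'$ with
\[ \overline{U'}\subset U,\qquad U'\cap E_{\beta'}\neq\emptyset,\qquad U'\cap E_{\beta'}\cap P=\emptyset. \]
If $U\cap E_\beta\not\subset\overline P$, keep $\beta'=\beta$ and centre $U'$ at a point of $(U\cap E_\beta)\setminus\overline P$. Otherwise define $\beta'$ as in Step 2. By Step 1, $E_{\beta'}$ meets $U$ if $\tau$ is small. For $p\in U\cap E_{\beta'}$ and $q$ near $p$ we have
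\[ \dist(q,P)\le\dist(q,U\cap E_\beta)=\dist(q,E_\beta)=O(\norm{q-p}^2), \]
so $p\notin P$. Any small ball centred in $U\cap E_{\beta'}$ will now do.

Given upper porous sets $P_1,P_2,\dots$, start with $U=X^*$ and $\beta=0$, and apply the claim to each $P_k$ in turn. We obtain balls $U_k$ with radii tending to $0$, and sequences $\beta^k$. The nonempty closed sets $\overline{U_k}\cap E_{\beta^k}$ decrease to a point. That point lies in every $U_k\cap E_{\beta^k}$, so it belongs to $N_\eps$ and to no $P_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} M. Bachir, \emph{Norm attaining operators and variational principle}, arXiv:2105.05569.

\bibitem{BL} Y. Benyamini and J. Lindenstrauss, \emph{Geometric Nonlinear Functional Analysis, Vol.~1}, Amer. Math. Soc. Colloq. Publ. 48, 2000.

\bibitem{Bg} J. Bourgain, \emph{On dentability and the Bishop--Phelps property}, Israel J. Math. 28 (1977), 265--271.

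\bibitem{Bo} R. D. Bourgin, \emph{Geometric Aspects of Convex Sets with the Radon--Nikod\'ym Property}, Lecture Notes in Math. 993, Springer, 1983.

\bibitem{Ce} M. Cepedello Boiso, \emph{Approximation of Lipschitz functions by $\Delta$-convex functions in Banach spaces}, Israel J. Math. 106 (1998), 269--284.

\bibitem{Ch} S. D. Chatterji, \emph{Martingale convergence and the Radon--Nikodym theorem in Banach spaces}, Math. Scand. 22 (1968), 21--41.

\bibitem{DR} R. Deville and J. P. Revalski, \emph{Porosity of ill-posed problems}, Proc. Amer. Math. Soc. 128 (2000), 1117--1124.

\bibitem{GR} L. Garc\'ia-Lirola and M. Raja, \emph{Maps with the Radon--Nikod\'ym property}, arXiv:1612.08585.

\bibitem{GrR} G. Grelier and M. Raja, \emph{On uniformly convex functions}, arXiv:2102.03086.

\bibitem{HM} R. E. Huff and P. D. Morris, \emph{Geometric characterizations of the Radon--Nikodym property in Banach spaces}, Studia Math. 56 (1976), 157--164.

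\bibitem{KR} K. Kunen and H. Rosenthal, \emph{Martingale proofs of some geometrical results in Banach space theory}, Pacific J. Math. 100 (1982), 153--175.

\bibitem{PZ} D. Preiss and L. Zaj\'i\v cek, \emph{Fr\'echet differentiation of convex functions in a Banach space with a separable dual}, Proc. Amer. Math. Soc. 91 (1984), 202--204.

\bibitem{Za} L. Zaj\'i\v cek, \emph{On $\sigma$-porous sets in abstract spaces}, Abstr. Appl. Anal. 2005, no.~5, 509--534.

\end{thebibliography}

\end{document}
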